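\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,enumerate}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{rem}[thm]{Remark}
\newcommand{\Om}{\overline{\Omega}}
\newcommand{\dist}{\operatorname{dist}}

\begin{document}
\title[Optimal bounds in the stationary SKT model]
{Optimal a priori bounds and cross-diffusion limits in the stationary Shigesada-Kawasaki-Teramoto model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine how large the steady states of the Shigesada-Kawasaki-Teramoto model can be when the cross-diffusion coefficients $(\alpha,\beta)$ range over the whole quadrant. In dimensions $N\le4$, all steady states are bounded independently of $(\alpha,\beta)$. In every dimension the first component is $O(1+\alpha/\sqrt{1+\alpha\beta})$, and for $N\ge5$ this rate is optimal on balls and on an open dense set of domains. Uniform bounds were known for $N\le3$ and small $\beta$ (Lou and Ni), and for comparable $\alpha$ and $\beta$ (Kuto). We also classify the cross-diffusion limits with no restriction on the dimension, the coefficients or the relative rate of $\alpha$ and $\beta$. For $N\ge5$, the integral constraint in the first limiting system of Lou and Ni can be lost through concentration.
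\end{abstract}
\maketitle

\section{Introduction}
We study nonnegative solutions $u,v\in C^2(\Om)$ of
\begin{equation}\label{SKT}
\begin{cases}
\Delta[(d_1+\alpha v)u]+f(u,v)=0&\text{in }\Omega,\\
\Delta[(d_2+\beta u)v]+g(u,v)=0&\text{in }\Omega,\\
\partial_\nu u=\partial_\nu v=0&\text{on }\partial\Omega,
\end{cases}
\end{equation}
where $f=uP$, $g=vQ$ and
\[
P(u,v):=a_1-b_1u-c_1v,\qquad Q(u,v):=a_2-b_2u-c_2v.
\]
The domain $\Omega\subset\mathbb R^N$ is smooth and bounded, with outer normal $\nu$. We call the positive constants $a_i,b_i,c_i,d_i$ \emph{the coefficients}. Shigesada, Kawasaki and Teramoto \cite{SKT} introduced the model to explain the segregation of two competing species with densities $u$ and $v$. The cross-diffusion parameters $\alpha,\beta\ge0$ measure how strongly each species avoids the other.

Much of what is known about \eqref{SKT} for large $\alpha$ or $\beta$ comes from limiting systems, whose derivation rests on bounds independent of these parameters. Two such bounds are available.

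\begin{thm}[\cite{LN2,Ku1}]\label{old}
The solutions of \eqref{SKT} are bounded in $L^\infty(\Omega)$, uniformly in $(\alpha,\beta)$, in each of the following cases:
\begin{enumerate}[{\rm(i)}]
\item {\rm(Lou and Ni)} $N\le3$, $\alpha\ge0$, and $\beta$ is at most a small constant;
\item {\rm(Kuto)} $\eta\le\alpha/\beta\le1/\eta$ for a fixed $\eta>0$.
\end{enumerate}
\end{thm}

From (i), Lou and Ni obtained two limiting systems as $\alpha\to\infty$. They assumed that $a_1/a_2$ differs from $b_1/b_2$ and $c_1/c_2$, and that $a_2/d_2$ is not a Neumann eigenvalue. These systems are studied further in \cite{LNY1,LNY2,KW}. From (ii), Kuto \cite{Ku1} justified the stationary version of a limiting system found formally by Kan-on \cite{Ka} for $\alpha,\beta\to\infty$ at the same rate. He later showed that complete segregation does not occur in that limit \cite{Ku2}.

Our aim is to decide which restrictions in Theorem \ref{old} are needed. It turns out that none is needed up to dimension four.

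\begin{thm}\label{bound}
Let $\alpha,\beta\ge0$, and let $(u,v)$ solve \eqref{SKT}.
\begin{enumerate}[{\rm(i)}]
\item For every $N$, either $\|u\|_\infty\le a_1/b_1$ or $\|v\|_\infty\le a_2/c_2$. Moreover,
\begin{equation}\label{rate}
\|u\|_\infty\le\frac{a_1}{b_1}+\frac{C\alpha}{\sqrt{1+\alpha\beta}},\qquad
\|v\|_\infty\le\frac{a_2}{c_2}+\frac{C\beta}{\sqrt{1+\alpha\beta}},
\end{equation}
where $C$ depends only on the coefficients.
\item If $N\le4$, then $\|u\|_\infty+\|v\|_\infty\le C$, where $C$ depends only on the coefficients and $\Omega$.
\end{enumerate}
Both constants are locally uniform in the coefficients.
\end{thm}

For (i) we combine Kuto's reduced form of \eqref{SKT} with a convexity argument. For (ii) we show that a tall peak of $u$ at $x^*$ has a tail of size at least $|x-x^*|^{-2}$ in a measure sense. When $N\le4$, this is incompatible with the natural $L^2$ bound on $u$.

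From dimension five on, such peaks exist. We construct them on domains with the following property.
\begin{itemize}
\item[(H)] There are a group $\mathcal G\subset O(N)$ preserving $\Omega$, possibly trivial, and $\lambda>0$, such that the $\mathcal G$-invariant Neumann solutions of $-\Delta\varPhi=\lambda\varPhi$ form a line. This line is spanned by a function $\varPhi$ whose Hessian is positive definite wherever $\varPhi$ attains its minimum over $\Om$.
\end{itemize}
Balls satisfy (H), and so does an open dense set of smooth domains (Proposition \ref{generic}).

\begin{thm}\label{sharp}
Let $N\ge5$ and assume {\rm(H)}. One can fix all the coefficients except $a_1$, and numbers $0<\underline a<a^*$, so that the following holds. For each $\bar a>a^*$ there are $c,\varepsilon_0>0$ such that, whenever $\beta\ge0$ and $1+\beta\le\varepsilon_0\alpha$,
\begin{enumerate}[{\rm(i)}]
\item for $a_1=\bar a$, \eqref{SKT} has a positive solution with $\|u\|_\infty\ge c\sqrt{\alpha/(1+\beta)}$;
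\item for some $a_1\in[\underline a,\bar a]$, \eqref{SKT} has a positive solution with $\|u\|_\infty\ge c\alpha/\sqrt{1+\alpha\beta}$.
\end{enumerate}
\end{thm}

Thus the dimension in Theorem \ref{bound}(ii) is optimal. For $N\ge5$ and a domain satisfying (H), a set of pairs $(\alpha,\beta)$ admits a uniform bound for every choice of coefficients if and only if $(1+\alpha)/(1+\beta)$ is bounded above and away from zero on it. The rate \eqref{rate} is optimal on the whole quadrant among bounds that are locally uniform in the coefficients. For $\beta\ge1$ it is attained with fixed coefficients. We do not know whether (H) can be dropped.

The construction starts from the profiles $1+s\varPhi$ used by Lou, Ni and Yotsutani \cite{LNY2} for $d_2$ near $a_2/\lambda$. The condition $N\le4$ is a hypothesis in the existence theorems of Kuto and Wu \cite{KW}, which rely on the analysis in \cite{LNY2} of the quotient $\int(1+s\varPhi)^{-2}/\int(1+s\varPhi)^{-1}$. We use the boundedness of this quotient for $N\ge5$ to force blow-up.

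Finally, we describe all cross-diffusion limits. By symmetry it is enough to consider $\alpha\ge\beta$. All limiting equations carry homogeneous Neumann conditions.

\begin{thm}\label{limit}
Let $(u_n,v_n)$ be positive solutions of \eqref{SKT} with $\alpha_n\ge\beta_n\ge0$ and $\alpha_n\to\infty$. Along a subsequence, one of the following holds.
\begin{enumerate}[{\rm(i)}]
\item $\alpha_n/(1+\beta_n)\to\infty$, $v_n\to\tau V$ uniformly, and $u_n\to1/V$ in $L^p(\Omega)$ for all $p<2$. Here $\tau\ge0$, $0\le V\in C^2(\Om)$, $1/V\in L^2(\Omega)$, and
\begin{gather}
d_2\Delta V+V(a_2-c_2\tau V)=b_2,\label{L1}\\
\int_\Omega f(1/V,\tau V)=b_1\lim_{n\to\infty}\int_\Omega(u_n^2-V^{-2})\ge0.\label{defect}
\end{gather}
If $\min V>0$, then $u_n\to1/V$ uniformly and \eqref{defect} vanishes. If $\min V=0$, then $N\ge5$ and $\|u_n\|_\infty\to\infty$.
\item $\beta_n\to\beta<\infty$, and $(u_n,\alpha_nv_n)$ converges uniformly to a positive solution of
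\begin{equation}\label{L2}
\begin{cases}
\Delta[(d_1+w)u]+u(a_1-b_1u)=0,\\
\Delta[(d_2+\beta u)w]+w(a_2-b_2u)=0.
\end{cases}
\end{equation}
\item $\beta_n\to\infty$, $\beta_n/\alpha_n\to\rho\in[0,1]$, and $(u_n,\alpha_nv_n/\beta_n)$ converges uniformly to a positive solution of
\begin{equation}\label{L3}
\begin{cases}
\Delta(d_1u-d_2w)+f(u,\rho w)-wQ(u,\rho w)=0,\\
uw\equiv\text{\rm const},\qquad\int_\Omega f(u,\rho w)=0.
\end{cases}
\end{equation}
\item $(u_n,v_n)$ converges uniformly either to $(a_1/b_1,0)$, in which case $a_1/a_2=b_1/b_2$, or to $(0,a_2/c_2)$, in which case $a_1/a_2=c_1/c_2$.
\end{enumerate}
\end{thm}

For $\tau>0$ and $\min V>0$, (i) is the first limiting system of Lou and Ni, and (ii) is their second. If $\tau=0$, then \eqref{L1} forces $V\equiv b_2/a_2$ unless $a_2/d_2$ is an eigenvalue. Hence their classification extends to $N\le4$ and all fixed $\beta\ge0$. It fails for $N\ge5$, where \eqref{defect} can be positive (Remark \ref{loss}). For $\rho>0$, \eqref{L3} is the system of Kan-on and Kuto. The case $\rho=0$ belongs to the regime $1\ll\beta\ll\alpha$, which Theorem \ref{old} does not cover.

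Section 2 proves Theorem \ref{bound}, and Section 3 proves Theorem \ref{limit}. Section 4 constructs the solutions of Theorem \ref{sharp} and verifies (H).

We write $\|\cdot\|_p$ for the norm of $L^p(\Omega)$ and $\bar h$ for the mean of a function $h$. The positive constants $c,C$ may change from line to line. They never depend on $\alpha$, $\beta$ or the solution, and they are locally uniform in the coefficients. The $W^{2,p}$ and Schauder estimates for the Neumann problem are used freely.

\section{A priori bounds for steady states}
If $h\in C^2(\Om)$ and $\partial_\nu h=0$, then $\nabla h=0$ and $\Delta h\le0$ at every maximum point of $h$, including those on $\partial\Omega$. Together with an integration, this shows that the only nonnegative Neumann solutions of the logistic equation $d\Delta h+h(a-bh)=0$ are $0$ and $a/b$. Put
\[
\phi:=(d_1+\alpha v)u,\qquad\psi:=(d_2+\beta u)v.
\]
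By the strong maximum principle for $\phi$ and $\psi$, each of $u,v$ is positive on $\Om$ or vanishes identically. So we need only consider positive solutions. We write
\[
M:=\|u\|_\infty=u(x^*),\qquad K:=\|v\|_\infty,\qquad\Lambda:=\|\phi\|_\infty.
\]

\begin{lem}\label{dich}
If $M>a_1/b_1$, then $K\le a_2/c_2$ and
\begin{equation}\label{key}
(b_1M-a_1)(d_2+\beta M)+b_2d_1M\le b_2\Lambda.
\end{equation}
\end{lem}

\begin{proof}
Following \cite{Ku1}, we solve \eqref{SKT} for $\Delta u$ and $\Delta v$. With $D:=d_1d_2+d_1\beta u+d_2\alpha v$, this gives
\[
D\Delta u+2d_2\alpha\nabla u\cdot\nabla v+uF=0,\qquad
D\Delta v+2d_1\beta\nabla u\cdot\nabla v+vG=0,
\]
where $F:=(d_2+\beta u)P-\alpha vQ$ and $G:=(d_1+\alpha v)Q-\beta uP$. Hence $F(M,v(x^*))\ge0$. The function $F(M,\cdot)$ is convex and negative at $0$, so $F(M,K)\ge0$. If $K>a_2/c_2$, the same argument at a maximum point of $v$ gives $G(M,K)\ge0$. This is impossible, because $F+G=d_2P+d_1Q$ is then negative at $(M,K)$.

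Therefore $K\le a_2/c_2$, so that $-Q\le b_2u$ in $\Om$. The inequality $F(M,v(x^*))\ge0$ now yields
\[
(d_2+\beta M)(b_1M-a_1)\le b_2\alpha v(x^*)M=b_2(\phi(x^*)-d_1M).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{bound}{\rm(i)}]
As in \cite{LN1}, we have $b_1u+c_1v\le a_1$ at a maximum point of $\phi$. Hence
\begin{equation}\label{Lam}
\Lambda\le\frac{d_1a_1}{b_1}+\frac{\alpha a_1^2}{4b_1c_1}.
\end{equation}
If $m:=M-a_1/b_1>0$, then \eqref{key} and \eqref{Lam} give
\[
m\,(b_1d_2+b_2d_1+b_1\beta M)\le\frac{\alpha a_1^2b_2}{4b_1c_1}.
\]
Thus $m\le C\alpha$ and $\beta m^2\le C\alpha$, so $(1+\alpha\beta)m^2\le C\alpha^2$. The estimate for $v$ follows by symmetry.
\end{proof}

The definition of $\phi$ and \eqref{key} also give
\begin{equation}\label{MLam}
d_1M\le\Lambda,\qquad\beta M^2\le C\Lambda\quad\text{if }M\ge2a_1/b_1.
\end{equation}
We shall rescale by several choices of a number $S>0$. Set
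\begin{equation}\label{scale}
z:=\frac\phi S,\quad V:=\frac{\alpha v}S,\quad\kappa:=\frac\beta S,\quad
W:=\frac{\alpha\psi-\beta\phi}S=d_2V-d_1\kappa u.
\end{equation}
The combination $W$, in which the cross-diffusion cancels, is taken from \cite{Ku1}. We have
\begin{equation}\label{zW}
z=(V+d_1/S)u,\qquad-\Delta z=f/S,\qquad-\Delta W=VQ-\kappa f.
\end{equation}

\begin{lem}\label{mean}
Let $0\le h\in C^2(\Om)$ satisfy $\partial_\nu h=0$ and $\Delta h\le k$, where $k\ge0$ is a constant. Then, for $x\in\Om$ and $0<r\le\operatorname{diam}\Omega$,
\[
\int_{\Omega\cap B_r(x)}h\le C(\Omega)\,r^N(h(x)+kr^2).
\]
\end{lem}

\begin{proof}
The Neumann heat semigroup satisfies $\partial_te^{t\Delta}h=e^{t\Delta}\Delta h\le k$, so $e^{r^2\Delta}h\le h+kr^2$. By the Gaussian lower bound \cite[Theorem 3.1]{CK}, its kernel at time $r^2$ is at least $cr^{-N}$ when $|x-y|\le r\le\operatorname{diam}\Omega$.
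\end{proof}

\begin{lem}\label{int}
We have $\|u\|_2+\|f\|_1+\|\Lambda-\phi\|_1\le C$ and $\|\nabla\phi\|_2^2\le C\Lambda$.
\end{lem}

\begin{proof}
Since $\int f=0$, we have $b_1\int u^2\le a_1\int u$, which bounds $\|u\|_2$. Since $f\le a_1^2/(4b_1)$, the same identity bounds $\|f\|_1$. Next, $\Delta(\Lambda-\phi)=f\le C$, so Lemma \ref{mean} at a maximum point of $\phi$ bounds $\|\Lambda-\phi\|_1$. Finally, $\|\nabla\phi\|_2^2=\int f\phi\le C\Lambda$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{bound}{\rm(ii)}]
By symmetry it suffices to bound $M$, and we may assume $M\ge\max\{1,2a_1/b_1\}$. Take $S=\Lambda$. Then $uV\le z\le1$, and $\kappa\le C$ by \eqref{MLam}. Lemma \ref{dich} gives $-Q\le b_2u$. So $h:=d_2V+d_1\kappa(M-u)=W+d_1\kappa M$ satisfies
\[
h\ge d_2V\ge0,\qquad h(x^*)\le d_2/M,\qquad\Delta h\le b_2uV+\kappa f\le C.
\]
Let $Y:=V+d_1/\Lambda$, so that $u=z/Y$. Since $d_1/\Lambda\le1/M$, Lemma \ref{mean} gives
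\begin{equation}\label{Ymean}
\int_{\Omega\cap B_r(x^*)}Y\le Cr^{N+2}\qquad\text{for }M^{-1/2}\le r\le\operatorname{diam}\Omega.
\end{equation}

Next we show that $z$ is rarely small. As $N\le4$, the Sobolev inequality and Lemma \ref{int} give $\|\Lambda-\phi\|_4\le C\Lambda^{1/2}$. Therefore
\[
|\{z<1/2\}|\le C\Lambda^{-2}\le CM^{-2}.
\]
Choose $r_0,\sigma\in(0,1)$, depending only on $\Omega$, such that $r_0\le\operatorname{diam}\Omega$ and the sets
\[
A_r:=\{x\in\Omega:\sigma r\le|x-x^*|<r\}
\]
have measure at least $cr^N$ for $r\le r_0$. Suppose that $C_1M^{-1/2}\le r\le r_0$, where $C_1\ge1$ is a large constant. Then $M^{-2}\le C_1^{-4}r^N$, so $A_r':=A_r\cap\{z\ge1/2\}$ has measure at least $cr^N/2$. By H\"older's inequality and \eqref{Ymean},
\[
\int_{A_r}u^2\ge\frac14\int_{A_r'}Y^{-2}\ge\frac14|A_r'|^3\Bigl(\int_{A_r'}Y\Bigr)^{-2}\ge cr^{N-4}\ge c.
\]
Summing over the disjoint sets with $r=\sigma^jr_0$, we obtain $\|u\|_2^2\ge c\log M-C$. Lemma \ref{int} now bounds $M$.
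\end{proof}

\section{Cross-diffusion limits}
Let $(u_n,v_n)$ be as in Theorem \ref{limit}. We pass to subsequences without further mention. By \eqref{rate}, $v_n$ is uniformly bounded. We use \eqref{scale} with $S_n:=\max\{\Lambda_n,1+\beta_n\}$. By \eqref{Lam} and \eqref{MLam},
\begin{equation}\label{basic}
S_n\le C\alpha_n,\qquad u_nV_n\le z_n\le1,\qquad\kappa_n(1+u_n^2)\le C.
\end{equation}
In particular, the last two terms in
\begin{equation}\label{Wn}
-\Delta W_n=V_n(a_2-c_2v_n)-b_2u_nV_n-\kappa_nf_n
\end{equation}
are uniformly bounded. Since $\int f_n=\int g_n=0$, each of $P(u_n,v_n)$ and $Q(u_n,v_n)$ vanishes somewhere. This excludes uniform convergence to $(0,0)$. It also shows that the equalities in (iv) follow from the convergence stated there.

\begin{lem}\label{unb}
If $k_n:=\|V_n\|_\infty\to\infty$, then $(u_n,v_n)\to(0,a_2/c_2)$ uniformly.
\end{lem}

\begin{proof}
By \eqref{basic} and \eqref{Wn}, $W_n/k_n$ is bounded in every $W^{2,p}$, and $(W_n-d_2V_n)/k_n\to0$ uniformly. Hence $V_n/k_n\to\widetilde V$ and $v_n\to\sigma\widetilde V$ uniformly, where $\widetilde V\ge0$, $\max\widetilde V=1$, $\sigma\ge0$ and
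\[
d_2\Delta\widetilde V+\widetilde V(a_2-c_2\sigma\widetilde V)=0.
\]
Integration shows that $\sigma>0$, so $\sigma\widetilde V\equiv a_2/c_2$. Consequently $u_n\le1/V_n\to0$ uniformly.
\end{proof}

The next lemma remains valid, with the same proof, if $a_1=a_{1,n}$ converges to a positive limit. We need this in Section 4.

\begin{lem}\label{first}
Suppose that $V_n$ is uniformly bounded and $\Lambda_n/(1+\beta_n)\to\infty$. Then Theorem \ref{limit}{\rm(i)} holds with $\tau=\lim\Lambda_n/\alpha_n$. Moreover, $V_n\to V$ uniformly, $W_n\to d_2V$ in $C^1(\Om)$, and $u_n\to1/V$ a.e. If $\min V>0$, then $z_n\to1$ uniformly.
\end{lem}

\begin{proof}
Here $S_n=\Lambda_n\to\infty$ and $\kappa_n\to0$, and $\alpha_n/(1+\beta_n)\to\infty$ by \eqref{basic}. By \eqref{Wn}, $W_n$ converges in $C^1(\Om)$ to a limit, which we call $d_2V$. Since $\kappa_nu_n\le C\sqrt{\kappa_n}$, we get $V_n\to V$ and $v_n\to\tau V$ uniformly.

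Lemma \ref{int} shows that $z_n\to1$, $u_nV_n=z_n-d_1u_n/S_n\to1$ and $\kappa_nf_n\to0$ in $L^1$. So \eqref{Wn} tends to \eqref{L1}, and $V\in C^2(\Om)$. Also $u_n=z_n/(V_n+d_1/S_n)\to1/V$ a.e., with values in $(0,\infty]$. The $L^2$ bound on $u_n$ then gives $1/V\in L^2$ and convergence in $L^p$ for $p<2$. From $\int f_n=0$ we obtain
\[
b_1\int_\Omega u_n^2\longrightarrow\int_\Omega(a_1/V-c_1\tau).
\]
With Fatou's lemma, this is \eqref{defect}.

If $\min V>0$, then $u_n\le1/V_n$ is bounded. Hence $\Delta z_n\to0$, $z_n\to1$ and $u_n\to1/V$, all uniformly. If $\min V=0$, then $1/V\notin L^\infty$. Hence $\|u_n\|_\infty\to\infty$, and $N\ge5$ by Theorem \ref{bound}(ii).
\end{proof}

\begin{proof}[Proof of Theorem \ref{limit}]
By Lemmas \ref{unb} and \ref{first}, we may assume that $V_n$ is bounded and $\Lambda_n\le C(1+\beta_n)$. Then $\alpha_nv_n/(1+\beta_n)$ is bounded, and so is $u_n$, by \eqref{MLam}.

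Suppose first that $\beta_n\to\beta<\infty$, and let $w_n:=\alpha_nv_n$. The functions $(d_1+w_n)u_n$ and $(d_2+\beta_nu_n)w_n$ are bounded and have bounded Laplacians, so they converge uniformly. The quadratic map
\[
(u,w)\mapsto\bigl((d_1+w)u,\ (d_2+\beta u)w\bigr)
\]
has positive Jacobian determinant on the closed quadrant. It is injective there, because its increment along a segment is given by its derivative at the midpoint. Hence $(u_n,w_n)$ converges uniformly to a nonnegative solution $(u,w)$ of \eqref{L2}. As $v_n\to0$, we have $u\not\equiv0$. By the strong maximum principle, $u>0$ and either $w>0$ or $w\equiv0$. The first case is (ii). In the second, $u\equiv a_1/b_1$, which is (iv).

Suppose now that $\beta_n\to\infty$ and $\beta_n/\alpha_n\to\rho$. Let $w_n:=\alpha_nv_n/\beta_n$. By \eqref{zW} with $S=\beta_n$, the product $u_nw_n$ tends uniformly to a constant $\theta\ge0$, and $y_n:=d_1u_n-d_2w_n$ converges in $C^1(\Om)$ to some $y$. Since
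\[
d_1u_n+d_2w_n=(y_n^2+4d_1d_2u_nw_n)^{1/2},
\]
the pair $(u_n,w_n)$ converges uniformly to a nonnegative solution $(u,w)$ of \eqref{L3} with $uw=\theta$. If $\theta>0$, we have (iii).

For $\theta=0$ we argue as in \cite{Ku2}. Now $d_1u=\max\{y,0\}$. If $u\not\equiv0$, the equation at a maximum point of $y$ gives $u\le a_1/b_1$. So $f(u,\rho w)=u(a_1-b_1u)$ is nonnegative and has integral zero. By continuity, $u\equiv a_1/b_1$ and $w\equiv0$. If $u\equiv0$, then $\lim v_n=\rho w$ is a nonzero solution of $d_2\Delta v+v(a_2-c_2v)=0$, so it equals $a_2/c_2$. Both cases fall under (iv).
\end{proof}

\section{Existence of unbounded families of steady states}
Assume $N\ge5$ and (H). Until Proposition \ref{generic}, all solutions are understood to be $\mathcal G$-invariant. Normalize $\min\varPhi=-1$, and put
\[
\Pi h:=\frac{\int_\Omega h\varPhi}{\int_\Omega\varPhi^2},\qquad R:=3+\|\varPhi\|_\infty.
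\]
For a small $\eta>0$, to be fixed in Lemma \ref{red}, we choose
\[
d_1=d_2=b_1=c_1=1,\qquad a_2=b_2=\lambda+\eta,\qquad c_2=\eta.
\]
Then \eqref{L1} becomes
\begin{equation}\label{Veq}
\Delta V+(\lambda+\eta)(V-1)=\eta\tau V^2,\qquad\partial_\nu V=0.
\end{equation}
This equation does not involve $a_1$. The plan is to follow a continuum of solutions of \eqref{SKT} that stays close to solutions of \eqref{Veq}, and along which $a_1$ becomes too large for \eqref{defect} to vanish.

\begin{lem}\label{quad}
There are $m\in\mathbb N$ and $c_0,\delta_0>0$ with the following property. Suppose that $\partial_\nu h=0$ and $\|h-1-s\varPhi\|_{C^2(\Om)}\le\delta_0$ for some $s\in[1/2,2]$. Then there is a set $X\subset\Om$ of at most $m$ points such that every $x\in\Om$ has a point $y\in X$ with
\[
h(x)-h(y)\ge c_0|x-y|^2.
\]
\end{lem}

\begin{proof}
By (H), $\varPhi$ has finitely many minimum points. Extend $\varPhi$ and $h$ to $\mathbb R^N$ by a bounded linear extension operator for $C^2$. Around the minimum points, choose disjoint closed balls $B_j$ on which $D^2\varPhi$ is positive definite. For small $\delta_0$ we have $D^2h\ge cI$ on $B_j$, and the minimum of $h$ over $B_j\cap\Om$ is attained at a point $y_j\notin\partial B_j$. The Neumann condition ensures that $\nabla h(y_j)=0$ even if $y_j\in\partial\Omega$. Taylor's formula gives the claim on $B_j\cap\Om$ with $y=y_j$. Outside the balls, $h-h(y_1)\ge c$.
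\end{proof}

Let $\mathcal S$ be the set of solutions $(V,\tau)$ of \eqref{Veq} with
\[
0\le V\le R,\qquad1/R\le\tau\le2,\qquad s:=\Pi V\ge1/2.
\]

\begin{lem}\label{red}
For small $\eta>0$ the following hold.
\begin{enumerate}[{\rm(i)}]
\item On $\mathcal S$ we have $V<R$, $1/R<\tau<2$, $s<2$ and $\|V-1-s\varPhi\|_{C^2}\le\delta_0/2$.
\item Exactly one element $(V_\circ,\tau_\circ)$ of $\mathcal S$ has $s=1/2$, and $V_\circ>0$. At this element, the linearization of \eqref{Veq} in $(V,\tau)$ with $\Pi V$ held fixed is injective.
\end{enumerate}
\end{lem}

\begin{proof}
Write $V=1+s\varPhi+\eta\chi$, so that $\Pi\chi=0$. Then \eqref{Veq} reads
\begin{equation}\label{chi}
(\Delta+\lambda)\chi-\tau V^2+V-1=0.
\end{equation}
The operator $\Delta+\lambda$ is invertible on the invariant functions annihilated by $\Pi$. So, on $\mathcal S$, $\chi$ is bounded independently of $\eta$, first in $C^1$ and then in $C^{2,1/2}$. From $V\ge0$ we get $s\le1+O(\eta)$, and hence $V<R$. Applying $\Pi$ to \eqref{chi} gives $\tau\,\Pi(V^2)=s$, that is,
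\[
1/\tau=2+ks+O(\eta),\qquad k:=\Pi(\varPhi^2)\in[-1,\|\varPhi\|_\infty].
\]
This proves (i).

Now fix $s=1/2$, and regard the left side of \eqref{chi} as a map of $(\chi,\tau)$ from $C^{2,1/2}\times\mathbb R$ to $C^{0,1/2}$, restricted to $\Pi\chi=0$ and $\partial_\nu\chi=0$. At $\eta=0$ this map is affine. It is invertible, because $\Pi((1+\varPhi/2)^2)=1+k/4>0$. On bounded sets it changes by $O(\eta)$ in $C^1$ as $\eta$ varies. The contraction principle gives (ii).
\end{proof}

Fix such an $\eta$. By Lemma \ref{quad}, each $(V,\tau)\in\mathcal S$ satisfies $V\ge c_0\dist(\cdot,X)^2$. Since $N\ge5$,
\begin{equation}\label{astar}
a^*:=\sup_{\mathcal S}\mathcal A<\infty,\qquad\text{where }\ 
\mathcal A(V,\tau):=\frac{\int_\Omega(V^{-2}+\tau)}{\int_\Omega V^{-1}}\ge\frac1R.
\end{equation}
Put $\underline a:=1/(2R)$ and fix $\bar a>a^*$. From now on, constants may depend on $\bar a$. We write
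\[
\mu:=1/\alpha,\qquad\rho:=\beta/\alpha,\qquad\varepsilon:=\mu+\rho\le1,
\]
and use \eqref{scale} with $S=\bar\phi=:\alpha\tau$. Thus
\begin{equation}\label{norm}
v=\tau V,\qquad z=(V+\mu/\tau)u,\qquad\bar z=1,\qquad W=V-\rho u/\tau.
\end{equation}
The identity $\int f=0$ means that
\begin{equation}\label{a1}
a_1=\int_\Omega u(u+\tau V)\Big/\int_\Omega u.
\end{equation}
For given $(\alpha,\beta)$, let $\mathcal K$ be the set of triples $(u,v,a_1)$ such that $(u,v)$ is a positive solution of \eqref{SKT} and
\[
V\le R,\qquad1/R\le\tau\le2,\qquad s:=\Pi W\ge1/2,\qquad a_1\le\bar a.
\]
On $\mathcal K$ we have $u\ge z/(2R)$. So $M\ge\underline a$ and $a_1\ge\bar u\ge\underline a$, and the estimates of Section 2 hold uniformly.

By \eqref{rate} and elliptic estimates, $\mathcal K$ is compact in $C(\Om)^2\times\mathbb R$. Indeed, positivity is kept in the limit: $\tau\ge1/R$ excludes $u\equiv0$, while $v\equiv0$ would make $u$ constant and $s=0$.

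Consider any sequence of points of the sets $\mathcal K$ with $\varepsilon_n\to0$. Lemma \ref{int} gives $\Lambda_n-\bar\phi_n\le C$, so $\max z_n\to1$. Hence Lemma \ref{first} applies, and along a subsequence
\begin{equation}\label{conv}
\begin{gathered}
(V_n,\tau_n)\to(V,\tau)\in\mathcal S\ \text{ uniformly},\\
W_n\to V\ \text{ in }C^1(\Om),\qquad u_n\to1/V\ \text{ a.e.}
\end{gathered}
\end{equation}
By \eqref{astar}, \eqref{a1} and Vitali's theorem,
\begin{equation}\label{UI}
\text{if $u_n^2$ is uniformly integrable, then }\limsup a_{1,n}\le a^*<\bar a.
\end{equation}

\begin{lem}\label{cont}
For small $\varepsilon$, the set $\mathcal K$ has a connected subset $\mathcal C$ that contains a point with $\|u\|_\infty\le C$ and a point with $a_1=\bar a$.
\end{lem}

\begin{proof}
We take $U=(z,W,\tau)\in C(\Om)^2\times\mathbb R$ as the unknown, with $z$ and $W$ invariant. On the open set $\mathcal O:=\{\tau>0,\ z>0,\ \mu W+\rho z>0\}$, the relations between $(z,W)$ and $(u,V)$ in \eqref{norm} have the unique positive solution
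\begin{equation}\label{inv}
V=\frac12\Bigl(W-\frac\mu\tau+\sqrt{\Bigl(W+\frac\mu\tau\Bigr)^2+\frac{4\rho z}\tau}\,\Bigr),\qquad u=\frac z{V+\mu/\tau}.
\end{equation}
Define $a_1$ by \eqref{a1}, and evaluate $f$ and $Q$ at $(u,\tau V)$, so that $\int f=0$. Set
\[
T(U,s):=\Bigl(1+\frac\mu\tau(-\Delta)^{-1}f,\ (1-\Delta)^{-1}\Bigl[W+VQ-\frac\rho\tau f\Bigr],\ \tau+\Pi W-s\Bigr).
\]
The inverses carry Neumann conditions, and the first acts on functions of mean zero. The map $T$ is smooth and locally compact. By \eqref{zW}, its fixed points correspond to the positive solutions of \eqref{SKT} with $\Pi W=s$.

Near $U_\circ:=(1,V_\circ,\tau_\circ)$, formula \eqref{inv} extends $T$ smoothly to all $(\mu,\rho)$ near $(0,0)$. At $\mu=\rho=0$, the equation $U=T(U,1/2)$ reduces to $z=1$, \eqref{Veq} for $W$, and $\Pi W=1/2$. By Lemma \ref{red}(ii) and the Fredholm alternative, $U_\circ$ is a nondegenerate fixed point. The implicit function theorem gives, for small $\varepsilon$, a unique fixed point $U_*$ near $U_\circ$, and it is nondegenerate. It has $\|u\|_\infty\le C$, and its value of $a_1$ is close to $\mathcal A(V_\circ,\tau_\circ)<\bar a$. So it belongs to $\mathcal K$.

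By \eqref{conv} and the last assertion of Lemma \ref{first}, all points of $\mathcal K$ with $s=1/2$ tend to $U_\circ$ as $\varepsilon\to0$. Hence $U_*$ is the only such point for small $\varepsilon$. Also, by \eqref{conv} and Lemma \ref{red}(i), the strict inequalities $V<R$ and $1/R<\tau<2$ hold on $\mathcal K$ for small $\varepsilon$.

Let $\mathcal C$ be the component of $\mathcal K$ containing $U_*$, and suppose that $a_1<\bar a$ on $\mathcal C$. We use the Leray-Schauder continuation argument (see \cite{Ra}). A component of a compact metric space is the intersection of the open and closed sets containing it. So there is an open and closed subset $\mathcal K_1\supset\mathcal C$ of $\mathcal K$ on which $a_1<\bar a$. By the strict inequalities, a small neighborhood of $\mathcal K_1$ in $\mathcal O\times[1/2,\infty)$ contains no fixed points outside $\mathcal K_1$. We may take $T$ to be compact on its closure. The degree of $I-T(\cdot,s)$ on the slices of this neighborhood is therefore independent of $s$. It equals $\pm1$ for $s=1/2$ and $0$ for large $s$, a contradiction.
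\end{proof}

\begin{proof}[Proof of Theorem \ref{sharp}]
We first derive a pointwise inequality along any sequence satisfying \eqref{conv}, omitting the index $n$. Let
\[
E:=VQ-\frac\rho\tau f-(a_2W-a_2-\eta\tau W^2).
\]
Since $V-W=\rho u/\tau$ and $uV=z-\mu u/\tau$, and $V,W$ are bounded,
\begin{equation}\label{E}
|E|\le C\bigl(|z-1|+\mu u+\rho(1+u^2)\bigr).
\end{equation}
By \eqref{zW}, we have $W=W'+W''$, where
\[
W':=(1-\Delta)^{-1}[(1+a_2)W-a_2-\eta\tau W^2],\qquad W'':=(1-\Delta)^{-1}E.
\]
By \eqref{conv} and the Schauder estimate, $W'$ converges in $C^2(\Om)$ to the limit in \eqref{conv}. So Lemma \ref{quad} applies to $W'$ for large $n$ and provides a set $X$. Note that $V\ge W\ge-R\rho M$ and $z\le2$. Thus every $x\in\Om$ has a point $y\in X$ with
\begin{equation}\label{point}
\frac2{u(x)}\ge V(x)\ge c_0|x-y|^2-R\rho M-|W''(x)-W''(y)|.
\end{equation}

(i) If the assertion fails, Lemma \ref{cont} gives a sequence in $\mathcal K$ with $a_1=\bar a$, $\varepsilon\to0$ and $\varepsilon M^2\to0$. Since $-\Delta z=\mu f/\tau$ and $\bar z=1$, we have $\|z-1\|_1\le C\mu$ and $\|z-1\|_\infty\le C\mu M^2$. By \eqref{E} and Lemma \ref{int},
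\[
\|E\|_1\le C\varepsilon,\qquad\|E\|_\infty\le C\varepsilon M^2.
\]
The Neumann Green function of $1-\Delta$ is bounded by $C|x-y|^{2-N}$. Splitting the integral at $|x-y|=M^{-2/N}$ gives
\[
\|W''\|_\infty\le C\delta,\qquad\delta:=\varepsilon M^{2-4/N}.
\]
Also $\rho M\le C\delta$. By \eqref{point}, $u\le C\dist(\cdot,X)^{-2}$ outside a $C\sqrt\delta$-neighborhood of $X$. The integral of $u^2$ over that neighborhood is at most
\[
CM^2\delta^{N/2}=C(\varepsilon M^2)^{N/2}\to0.
\]
As $N\ge5$, it follows that $u^2$ is uniformly integrable. This contradicts \eqref{UI}.

(ii) Note that $\sqrt{1+\alpha\beta}/\alpha=\sqrt{\mu^2+\rho}$. If the assertion fails, there is a sequence of parameters with $\varepsilon\to0$ such that
\begin{equation}\label{small}
\sup_{\mathcal C}\,(\mu M+\rho M^2)\to0.
\end{equation}
Consider the weak $L^{N/2}$ quasinorm
\[
J(u):=\sup_{t>0}\,t\,|\{u>t\}|^{2/N},
\]
which is continuous under uniform convergence. At the first point in Lemma \ref{cont}, $J(u)$ stays bounded. At the second, $J(u)\to\infty$ by \eqref{UI}, because $N/2>2$. Fix a large number $L$. By connectedness, for large $n$ there is a point of $\mathcal C$ with $J(u)=L$.

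At these points, integrating the distribution function gives $\|u\|_q\le C_LM^{1-N/(2q)}$ for $q>N/2$. Take $p:=2N/3$. Then
\[
\|u\|_p\le C_LM^{1/4},\qquad\|u^2\|_p\le C_LM^{5/4},\qquad\|f\|_{2N/7}\le C_LM^{1/4}.
\]
Since $2N/7>1$ and $W^{2,2N/7}\subset L^p$, we get $\|z-1\|_p\le C_L\mu M^{1/4}$. By \eqref{E} and \eqref{small},
\[
\|E\|_p\le C_L(\mu M+\rho M^2)M^{-3/4}=o(1)M^{-3/4}.
\]
The embedding $W^{2,p}\subset C^{0,1/2}$ now yields
\[
|W''(x)-W''(y)|\le o(1)M^{-3/4}|x-y|^{1/2}.
\]
Also $\rho M=o(1)/M$. If $|x-y|\ge M^{-1/2}$, both error terms in \eqref{point} are therefore $o(1)|x-y|^2$, and $u(x)\le4/(c_0|x-y|^2)$ for large $n$. If $|x-y|<M^{-1/2}$, then $u(x)\le M\le|x-y|^{-2}$. Hence
\[
u\le\max\{1,4/c_0\}\dist(\cdot,X)^{-2}\quad\text{in }\Om.
\]
This gives $J(u)\le L_0$ for large $n$, where $L_0$ depends only on $c_0$, $m$ and $N$. Choosing $L>L_0$, we reach a contradiction.
\end{proof}

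\begin{rem}\label{loss}
{\rm For the points of $\mathcal K$ with $a_1=\bar a$, the limit in \eqref{conv} satisfies
\[
\int_\Omega f(1/V,\tau V)=(\bar a-\mathcal A(V,\tau))\int_\Omega V^{-1}>0.
\]
So the case $\min V=0$ of Theorem \ref{limit}(i) occurs, with strict inequality in \eqref{defect}. This happens for every fixed $\beta\ge0$. For small $\eta$ and large $\bar a$, the nondegeneracy hypotheses of \cite{LN2} recalled after Theorem \ref{old} are all satisfied.}
\end{rem}

It remains to verify (H). The transversality scheme below is that of Uhlenbeck \cite{Uh} and Henry \cite{He}. We use Henry's theorem that all Neumann eigenvalues are simple for a generic $C^3$-small deformation of a bounded domain \cite[Chapter 6]{He}.

\begin{prop}\label{generic}
Let $N\ge2$. Every ball centered at the origin satisfies {\rm(H)}. Among smooth bounded domains, those satisfying {\rm(H)} with trivial $\mathcal G$ are open and dense with respect to $C^3$-small deformations.
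\end{prop}

\begin{proof}
For a ball take $\mathcal G=O(N)$. Each radial eigenspace is spanned by $\varPhi=-j(\sqrt\lambda|x|)$, where $j''+(N-1)j'/r+j=0$, $j(0)=1$ and $j'(0)=0$. Since $j^2+j'^2$ is strictly decreasing, the only minimum point is $0$, and $D^2\varPhi(0)=(\lambda/N)I$.

Openness holds because a simple eigenfunction depends continuously in $C^2$ on the deformation. For density, we may assume that some $\lambda>0$ is simple. By unique continuation, $\varPhi\not\equiv0$ on $\partial\Omega$. Choose its sign so that $\Gamma:=\partial\Omega\cap\{\varPhi>0\}$ is nonempty, and let $Z$ be the set of its minimum points. We deform $\Omega$ by $\mathrm{id}+\xi$, where $\xi$ is a smooth vector field whose support misses $Z$ and meets $\partial\Omega$ only in $\Gamma$. The domain is unchanged near $Z$. There the perturbed eigenfunction depends smoothly on $\xi$ in any finite-dimensional family. Let $\dot\varPhi$ be its derivative in the direction $\xi$.

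\emph{Claim.} Let $\ell$ be a linear combination of first and second derivatives at $x_0\in Z$, with $\ell\varPhi=0$. If $\ell\dot\varPhi=0$ for all $\xi$, then $\ell h=0$ for all $h\in C^\infty(\Om)$ with $\partial_\nu h=0$.

Let $\mathcal R$ be the Neumann inverse of $-\Delta-\lambda$ on $\varPhi^\perp$, extended by $\mathcal R\varPhi=0$. Its kernel is smooth off the diagonal. Put $H(y):=\ell\mathcal R(\cdot,y)$. Since $\ell\varPhi=0$, we have $(\Delta+\lambda)H=0$ and $\partial_\nu H=0$ away from $x_0$. Differentiating the weak form of the eigenvalue problem gives Hadamard's formula
\[
\ell\dot\varPhi=-\int_{\partial\Omega}(\nabla\varPhi\cdot\nabla H-\lambda\varPhi H)\,\xi\cdot\nu.
\]
Hence $\nabla\varPhi\cdot\nabla H=\lambda\varPhi H$ on $\Gamma$. The field $\nabla\varPhi$ is tangent to $\partial\Omega$, and each forward trajectory starting in $\Gamma$ stays in a compact subset of $\Gamma$. Along it, $|H|$ would grow exponentially unless $H=0$. So $H=\partial_\nu H=0$ on $\Gamma$, and $H\equiv0$ by unique continuation.

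Thus $\ell\mathcal R\zeta=0$ for all smooth $\zeta$ vanishing near $x_0$. By approximation in $C^{0,1/2}$ and the Schauder estimate, the same holds whenever $\zeta(x_0)=0$. Given $h$, add a constant to it so that $\zeta:=-(\Delta+\lambda)h$ vanishes at $x_0$. Then $\mathcal R\zeta=h-(\Pi h)\varPhi$, which proves the claim.

Write $\nabla_T$ for the tangential gradient. The claim shows that the following maps are onto:
\begin{itemize}
\item $\xi\mapsto\nabla_T\dot\varPhi(x_0)$, for $x_0\in Z\cap\partial\Omega$;
\item $\xi\mapsto(\nabla_T\dot\varPhi,\partial_\nu^2\dot\varPhi)(x_0)$, for $x_0\in Z\cap\partial\Omega$ with $\partial_\nu^2\varPhi(x_0)=0$;
\item $\xi\mapsto\nabla\dot\varPhi(x_0)$, for $x_0\in Z\cap\Omega$.
\end{itemize}
By compactness, one finite-dimensional family of fields suffices for the first two maps near the relevant sets. Apply the parametric transversality theorem to them. For almost every small $\xi$ in the family, the boundary minimum points of the new eigenfunction have nondegenerate tangential Hessian. They also have $\partial_\nu^2\varPhi\ne0$, because the second map has $N$ components and $\dim\partial\Omega=N-1$. At such points the mixed entries of the Hessian vanish by the Neumann condition, so the Hessian is positive definite.

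These minimum points are isolated, so the remaining ones form a compact subset of the new domain. A second, smaller deformation, based on the third map, makes them nondegenerate as well. It preserves positive definiteness near the boundary minimum points.
\end{proof}

\begin{thebibliography}{LNY2}
\bibitem[CK]{CK} M. Choulli and L. Kayser, Gaussian lower bound for the Neumann Green function of a general parabolic operator, Positivity 19 (2015); arXiv:1301.2906.
\bibitem[He]{He} D. Henry, \emph{Perturbation of the Boundary in Boundary-Value Problems of Partial Differential Equations}, Cambridge University Press, 2005.
\bibitem[Ka]{Ka} Y. Kan-on, On the limiting system in the Shigesada, Kawasaki and Teramoto model with large cross-diffusion rates, Discrete Contin. Dyn. Syst. 40 (2020), 3561--3570.
\bibitem[Ku1]{Ku1} K. Kuto, Full cross-diffusion limit in the stationary Shigesada-Kawasaki-Teramoto model, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 38 (2021), 1943--1959; arXiv:2004.08558.
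\bibitem[Ku2]{Ku2} K. Kuto, Global structure of steady-states to the full cross-diffusion limit in the Shigesada-Kawasaki-Teramoto model, J. Differential Equations 333 (2022); arXiv:2106.02060.
\bibitem[KW]{KW} K. Kuto and Y. Wu, The existence and instability of blowing-up steady states for the Shigesada-Kawasaki-Teramoto competition model with cross-diffusion, arXiv:2511.15039.
\bibitem[LN1]{LN1} Y. Lou and W.-M. Ni, Diffusion, self-diffusion and cross-diffusion, J. Differential Equations 131 (1996), 79--131.
\bibitem[LN2]{LN2} Y. Lou and W.-M. Ni, Diffusion vs cross-diffusion: an elliptic approach, J. Differential Equations 154 (1999), 157--190.
\bibitem[LNY1]{LNY1} Y. Lou, W.-M. Ni and S. Yotsutani, On a limiting system in the Lotka-Volterra competition with cross-diffusion, Discrete Contin. Dyn. Syst. 10 (2004), 435--458.
\bibitem[LNY2]{LNY2} Y. Lou, W.-M. Ni and S. Yotsutani, Pattern formation in a cross-diffusion system, Discrete Contin. Dyn. Syst. 35 (2015), 1589--1607.
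\bibitem[Ra]{Ra} P. H. Rabinowitz, Some global results for nonlinear eigenvalue problems, J. Funct. Anal. 7 (1971), 487--513.
\bibitem[SKT]{SKT} N. Shigesada, K. Kawasaki and E. Teramoto, Spatial segregation of interacting species, J. Theoret. Biol. 79 (1979), 83--99.
\bibitem[Uh]{Uh} K. Uhlenbeck, Generic properties of eigenfunctions, Amer. J. Math. 98 (1976), 1059--1078.
\end{thebibliography}
\end{document}
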